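# Thermal conductivities of one-dimensional anharmonic lattices: renormalized phonons and rigorous bounds beyond effective phonon theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Effective phonon theory predicts that the thermal conductivity of a momentum-conserving lattice scales as its sound velocity divided by its nonlinearity. We test this prediction on the Green–Kubo conductivity of the infinite Hamiltonian lattice. For symmetric potentials we prove the formula as a lower bound at every temperature, with an explicit constant. At low temperature the conductivity is much larger than the predicted $1/T$. For the FPU-$\beta$ lattice it is at least $T^{-2}/\ln^2(1/T)$, up to a constant, for every cutoff time beyond the kinetic time, including infinite time. For asymmetric potentials the infinite-time conductivity is at least $T^{-4/3}$, up to a logarithm. The proofs use no noise, kinetic closure or ergodic hypothesis.

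## I. Introduction

Fourier's law assigns to a material a thermal conductivity $\kappa$ that depends on its temperature but not on its length $N$. One-dimensional lattices that conserve momentum are believed to violate this law, with $\kappa\propto N^\nu$ [1]. Their dependence on temperature is less well understood. Li and Li [2] proposed an *effective phonon theory* in which the two dependences factorize and $\kappa\propto c_s/\epsilon$. Here $c_s$ is the velocity of renormalized phonons and $\epsilon$ measures the nonlinearity. For the Fermi–Pasta–Ulam $\beta$ (FPU-$\beta$) lattice this gives $1/T$ at low and $T^{1/4}$ at high temperature, matching simulations of finite chains [2,3]. The relaxation time behind the formula is postulated.

Other approximate theories give different answers. Fluctuating hydrodynamics predicts $\nu=1/2$ for symmetric potentials and $\nu=1/3$ for generic ones [4]. The phonon Boltzmann equation, whose time scale is $T^{-2}$, gives $\kappa\sim T^{-6/5}t^{2/5}$ for the FPU-$\beta$ lattice at cutoff time $t$ [5,6]. Recent simulations find a contribution to $\kappa$ growing as $T^{-2}$ [7]. For asymmetric potentials, a finite conductivity has been reported [8] and disputed [9].

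Much less has been proved for the Hamiltonian dynamics. In the thermodynamic limit, suitable sums of mode energies stay nearly constant for times of order $1/T$ [10,11], or $T^{-3/2}$ for potentials tangent to the Toda potential [11]. The kinetic equation has been derived up to the power $2/3$ of the kinetic time, in a joint limit of large size and weak nonlinearity [12]. These results say nothing about infinite times. There, Prosen [13] and Doyon [14] obtained positive lower bounds from products of two conserved quantities. Their bounds are inversely proportional to a maximal propagation speed and do not grow as $T\to0$. Doyon also obtains divergence, under further assumptions on dynamical correlations.

We study the Green–Kubo conductivity of the total energy current $J$ with cutoff time $1/\lambda$:

$$
\kappa(T,\lambda)=\lim_{N\to\infty}\frac1{NT^2}\int_0^\infty e^{-\lambda t}\langle J(t)J(0)\rangle\,dt,\qquad 
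\kappa(T)=\liminf_{\lambda\to0}\kappa(T,\lambda).\tag{1}
$$

For an even potential $V$, put $c_s^2=T/\langle r^2\rangle$ and $\varepsilon^2=\langle V''\rangle/c_s^2-1$, where $r$ is the stretch of a bond. We first show that at all temperatures

$$
\kappa(T,\lambda)\ge\frac{c_s^2}{\lambda+\sqrt{\lambda^2+4\varepsilon^2c_s^2}},\qquad\text{and hence}\quad \kappa(T)\ge\frac{c_s}{2\varepsilon}.\tag{2}
$$

The main result goes beyond this formula. Let $V=r^2/2+\sum_{s\ge3}v_sr^s/s$ be a polynomial with $\inf V(r)/r^2>0$, and write $\ell=\ln(1/T)$. There are $c,T_0>0$, depending only on $V$, such that for $T<T_0$

$$
\kappa(T,\lambda)\ge\frac{c}{\lambda+T^2\ell^2}\quad\text{for all }\lambda>0,\qquad\text{if $V$ is even},\tag{3}
$$

$$
\kappa(T)\ge c\,T^{-4/3}\,\ell^{-3/2},\qquad\text{whether or not $V$ is even}.\tag{4}
$$

To our knowledge these are the first unconditional bounds on the infinite-time conductivity of these lattices that grow as $T\to0$.

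Section II introduces the lattices, proves Eq. (2), and relates $\kappa(T)$ to the conserved part of the stress. Section III proves Eqs. (3) and (4). Section IV concludes.

## II. Nonlinear lattices and renormalized phonons

The Hamiltonian is $H=\sum_x[p_x^2/2+V(r_x)]$, where $r_x$ is the stretch of the bond $(x,x+1)$. In this section we assume only that $V\in C^2$, with $V\ge c|r|^n-C$ and $|V''|\le C(1+|r|^{n-2})$ for some $n\ge2$. With $F_x=V'(r_x)$,

$$
\dot r_x=p_{x+1}-p_x,\qquad \dot p_x=F_x-F_{x-1},\qquad \dot e_x=j_{x-1}-j_x,\tag{5}
$$

where $e_x=\frac12[p_x^2+V(r_{x-1})+V(r_x)]$ and $j_x=-\frac12F_x(p_x+p_{x+1})$. In Eq. (1), $J=\sum_xj_x$ on a ring of $N$ sites. The average is the product Gibbs measure at zero pressure.

Rescaling $r$ and $p$ by $\sqrt T$ replaces $V$ by $V(\sqrt T r)/T$ and sets the temperature to one. It leaves times, velocities and $\kappa$ unchanged. We use these units from now on, so that $\langle F\,a(r)\rangle=\langle a'(r)\rangle$. We omit the site index $0$ and write $\hat a=a-\langle a\rangle$.

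*The infinite lattice.* Let $\tau_x$ denote translations, and let $\mathcal H$ be the Hilbert space generated by local functions with the product

$$(a,b)=\sum_x\mathrm{Cov}(a,\tau_xb).$$

Constants and gradients $\tau_1a-a$ vanish in $\mathcal H$. The generator $L$ of Eq. (5) is antisymmetric on the space $\mathcal C$ of local $C^1$ functions with polynomially bounded derivatives.

The closure of $L$ is skew-adjoint. Facts of this kind are standard [15], and the proof here is short. Take a bounded $a\in\mathcal C$ with bounded derivatives. Close the sites $|x|\le M$ into a ring with flow $\Phi_s$ and energy $H_M$. Let $\chi$ be a smooth, compactly supported function of $H_M/M$ that equals one outside an event of probability $e^{-M}$. Put

$$b=\chi\int_0^{\sqrt M}e^{-\lambda s}\,a\circ\Phi_s\,ds.$$

On the support of $\chi$ we have $|V''|\le CM^{1-2/n}$ at all times. Iterating the linearized equations bounds the derivatives of $a\circ\Phi_s$ in the end variables by

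$$M^C\sum_{i\ge M}\frac{(CM^{1-1/n})^i}{i!}=O(e^{-M}).$$

The ring generator differs from $L$ only at the ends. Thus $(\lambda-L)b-a$ has $L^2$ norm $O(e^{-\lambda\sqrt M})$. It involves $O(M)$ sites, so it tends to zero in $\mathcal H$. Hence $(\lambda-L)\mathcal C$ is dense, and the same argument applies to $\lambda+L$.

A local approximation of $(\lambda-L)^{-1}j$ also approximates the resolvent on all large rings. Therefore the limit $N\to\infty$ in Eq. (1) exists, and

$$
\kappa(T,\lambda)=\big(j,\lambda(\lambda^2-L^2)^{-1}j\big)\ \ge\ \frac{(j,Q)^2}{\lambda\|Q\|^2+\lambda^{-1}\|LQ\|^2}\tag{6}
$$

for every $Q\in\mathcal C$, by the Cauchy–Schwarz inequality. As in Refs. [13,14], we take $Q$ bilinear in conserved densities.

*Symmetric potentials.* For finitely supported $f$, put $d(y)=f(y)-f(y-1)$. Summation by parts gives, in $\mathcal H$,

$$
L\sum_yf(y)\,p_0\hat r_y=\sum_yd(y)\,(F_0\hat r_y-p_0p_y).\tag{7}
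$$

Let $V$ be even. Then $\alpha=c_s^2=1/\langle r^2\rangle$ is the renormalization coefficient of Ref. [2]. The residual force $\phi=F-\alpha r$ satisfies $\langle\phi r\rangle=0$ and $\langle\phi^2\rangle=\alpha\varepsilon^2$.

Choose $Q=-\sum f(y)p_0r_y$ with $f(y)=f(-1-y)=\zeta^y$ for $y\ge0$, where $0\le\zeta<1$. This is a limit of finitely supported choices. Since $d$ is odd, the terms $p_0p_y$ and $r_0r_y$ cancel in Eq. (7), and

$$
(j,Q)=1,\qquad \|Q\|^2=\frac{2}{\alpha(1-\zeta^2)},\qquad \|LQ\|^2=\frac{2\varepsilon^2(1-\zeta)^2}{1-\zeta^2}.
$$

Taking $(1-\zeta)/(1+\zeta)=\lambda/\sqrt{\lambda^2+4\varepsilon^2\alpha}$ in Eq. (6) proves Eq. (2).

The bound is a Debye formula. With the renormalized frequencies $\hat\omega_q=2c_s\sin(q/2)$ and velocities $v_q=\partial_q\hat\omega_q$, it is the left side of

$$
\int_{-\pi}^{\pi}\frac{dq}{2\pi}\,\frac{v_q^2\,\lambda}{\lambda^2+\varepsilon^2\hat\omega_q^2}\ \le\ \kappa(T,\lambda)\ \le\ \frac{(1+\varepsilon^2)c_s^2}{2\lambda}.\tag{8}
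$$

The right side is $\|j\|^2/\lambda$.

For the FPU-$\beta$ lattice, $V=r^2/2+r^4/4$, we have $c_s\to1$ and $\varepsilon\simeq\sqrt6\,T$ as $T\to0$. As $T\to\infty$, $c_s\propto T^{1/4}$ and $\varepsilon$ tends to a constant. For the $H_n$ lattices, $V=|r|^n/n$, the parameter $\varepsilon$ is constant and $c_s\propto T^{1/2-1/n}$. Thus every exponent of Ref. [2] holds as a lower bound. By Eq. (8), each is exact at the cutoff $\lambda=\varepsilon c_s$.

*General potentials.* Let $G=a_1\hat r+a_2\hat e$ be the orthogonal projection of $F$ onto the span of $r$ and $e$. Then $c_s=\|G\|$ is the adiabatic sound velocity [4]. Let $P$ project onto $\ker L=(L\mathcal C)^\perp$, the space of all conserved quantities, local or not. With $\phi=F-G$ and $\sigma=\|P\phi\|$, we claim that

$$
\kappa(T)\ge\frac{c_s^2}{2\sigma}.\tag{9}
$$

If $Pj\ne0$, then $\kappa(T,\lambda)\ge\|Pj\|^2/\lambda$ and the claim is trivial. Otherwise, given $\eta>0$, choose centered $X,W\in\mathcal C$ with

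$$\|\phi-LX\|\le\sigma+\eta,\qquad\|j_{-1}-LW\|\le\eta.$$

For centered local $a,b$ and smooth, compactly supported $f$, put $B_f(a,b)=\sum_yf(\lambda y)\,a\,\tau_yb$. As $\lambda\to0$,

$$
\lambda\|B_f(a,b)\|^2\to\|a\|^2\|b\|^2\int f^2+(a,b)^2\int f(z)f(-z)\,dz.\tag{10}
$$

The two terms are the two pairings; the fourth cumulant contributes only $O(1)$ to $\|B_f\|^2$.

Take $f$ even with $f(0)=1$, and

$$
Q=B_f(p,G)-\lambda B_{f'}(X,G)-\lambda a_2B_{f'}(p,W).
$$

By Eq. (5), $Lp=F-\tau_{-1}F$ and $LG=\tau_1b-b$ with $b=a_1p-a_2j_{-1}$. Summing by parts gives

$$LB_f(p,G)=\lambda B_{f'}(F,G)-\lambda B_{f'}(p,b)+O(\lambda^{3/2}).$$

Since $f'$ is odd, $B_{f'}(G,G)=B_{f'}(p,p)=0$ in $\mathcal H$. Therefore

$$
LQ=\lambda B_{f'}(\phi-LX,G)+\lambda a_2B_{f'}(p,j_{-1}-LW)+O(\lambda^{3/2}).
$$

Moreover $(j,Q)\to-(F,G)=-c_s^2$. Inserting these facts and Eq. (10) into Eq. (6), and then letting $\eta\to0$, we obtain

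$$\kappa(T)\ge \frac{c_s^2}{\int(f^2+\sigma^2f'^2)}.$$

Letting $f$ approach $e^{-|z|/\sigma}$ proves Eq. (9). If $\sigma=0$, narrow functions $f$ give $\kappa(T)=\infty$.

## III. Beyond effective phonon theory

Equation (2) treats the whole residual force as a source of damping, although most of it merely oscillates. We exploit this without following the dynamics in time. We estimate the multi-phonon components of a fixed vector $u\in\mathcal H$ satisfying

$$
(\lambda-L)u=\lambda j.\tag{11}
$$

For $\lambda>0$ this determines $u$, and $\|u\|^2=\lambda\kappa(T,\lambda)$. For $\lambda=0$, $u$ is an arbitrary conserved quantity.

From now on $V$ is a polynomial as in Sec. I, with rescaled coefficients $v_sT^{s/2-1}$, and $T$ is small. The constants $c,C$ depend only on $V$.

*The phonon hierarchy.* We use the Wick polynomials of the true Gibbs measure, as in Ref. [16]. They are the derivatives at the origin of

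$$
\mathcal E=\prod_x\frac{e^{\xi_xr_x+\zeta_xp_x}}{\langle e^{\xi_xr_x+\zeta_xp_x}\rangle}.
$$

Let $\langle\cdot\rangle_\xi$ be the one-bond average tilted by $e^{\xi r}$, and put $A_m(\xi)=\langle V^{(m+1)}\rangle_\xi/m!$. Leibniz's rule and $\langle V'\rangle_\xi=\xi$ give

$$p_x\mathcal E=(\zeta_x+\partial_{\zeta_x})\mathcal E,\qquad F_x\mathcal E=\Big(\xi_x+\sum_{m\ge1}A_m(\xi_x)\partial_{\xi_x}^m\Big)\mathcal E.$$

In $L\mathcal E$ the terms without derivatives cancel, leaving

$$
L\mathcal E=\sum_x\Big[\xi_x(\partial_{\zeta_{x+1}}-\partial_{\zeta_x})+(\zeta_x-\zeta_{x+1})\sum_{m\ge1}A_m(\xi_x)\partial_{\xi_x}^m\Big]\mathcal E.\tag{12}
$$

Put $c_0^2=A_1(0)$, and merge the variables into one field: $\psi_{2x}=p_x$ and $\psi_{2x+1}=c_0r_x$. The kernel $(u,{:}\psi_{z_1}\cdots\psi_{z_n}{:})$ is invariant under even shifts. Its Fourier transform $U_n(k)$ therefore lives on

$$\Gamma_n=\Big\{k\in(\mathbb R/2\pi\mathbb Z)^n:\ \textstyle\sum_i k_i\in\pi\mathbb Z\Big\},$$

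which we equip with the uniform probability $\mathbb E$.

Each Wick monomial is a product of independent centered factors. By Cauchy's estimate its norm is at most $C^nn!$. Two monomials are orthogonal unless they occupy the same set of sites up to an even shift, and at most $n^n$ tuples occupy a given set. By duality,

$$
\|U_n\|_2\le C^nn^{n/2}n!\,\|u\|\le C'(n!)^2\|u\|.\tag{13}
$$

Let $J_n$ be the corresponding kernels of $j$. Integration by parts shows that $J_n=0$ for $n\ne2$. The kernel $J_2$ equals $-2c_0\cos k_1$ on the component $k_1+k_2=0$ and vanishes on the other component.

For $S\subset\{1,\dots,n\}$ define $\Omega_S=\sum_{i\in S}\sin k_i$ and $\Pi_S=\sum_{i\in S}|\sin k_i|$. Write $\Omega$ for $\Omega_{\{1,\dots,n\}}$.

Now pair Eq. (11) with a Wick monomial and use Eq. (12). The linear terms give $2ic_0\Omega U_n$. The term $\xi^l\partial_\xi^m$ removes a set $S$ of $l+1$ phonons and creates $m$ phonons on one odd site. Any phonon of $S$ may carry the difference $\zeta_x-\zeta_{x+1}$, which produces the factor $2i\Omega_S$. Hence

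$$
\big|2ic_0\Omega U_n-\lambda(J_n-U_n)\big|\le\sum_{(l,m)\ne(0,1)}\gamma_{lm}\sum_{|S|=l+1}|\Omega_S|\;\mathbb E\big[\,|U_{n-l-1+m}|\ \big|\ k_{S^c}\big].\tag{14}
$$

Here $\gamma_{lm}=2c_0^{\,l-m}|A_m^{(l)}(0)|$. The conditional expectation fixes the *spectators* $k_i$, $i\notin S$, and averages over the $m$ new wave numbers.

On the complex disc $|\xi|\le2$, the tilted moments equal their Gaussian values up to $O(T^{1/2})$, or up to $O(T)$ if $V$ is even. In general, then,

$$A_1=1+2v_3T^{1/2}\xi,\qquad A_2=v_3T^{1/2},\qquad A_m=0\ \ (m\ge3),$$

up to $O(T)$. For even $V$,

$$A_1=c_0^2+3v_4T\xi^2,\qquad A_2=3v_4T\xi,\qquad A_3=v_4T,\qquad A_m=0\ \ (m\ge4),$$

up to $O(T^2)$. Cauchy's estimate gives

$$
\gamma_{lm}\le C\,l!\times\begin{cases}T+T^{1/2}\,\mathbf 1_{l+m=2}&\text{in general},\\ T^2+T\,\mathbf 1_{l+m=3}&\text{for even }V.\end{cases}\tag{15}
$$

*Resonance integrals.* Fix parameters $T\le\delta\le\rho\le1$ and define

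$$
\Pi=\rho+\sum_{i=1}^n|\sin k_i|,\qquad Y=\delta^2+\frac{|\Omega|}{\Pi},\qquad\text{so that}\quad\frac{|\Omega|+\delta^3}{\Pi}\le Y\le2.
$$

The weight $Y$ measures the distance from resonance relative to the frequencies involved. This normalization keeps the estimates uniform for long waves.

Fix the spectators. The remaining phonons, again labelled by $S$, range over two components, on which their wave numbers sum to $K$ or to $K+\pi$. We treat each component separately, call its total $K$, and use $\mathbb E$ for its average. On it,

$$\Omega=\Omega_S-E,\qquad \Pi=\Pi_S+s,$$

where $E$ and $s$ are constants with $|E|\le s$ and $s\ge\rho$.

We use the following fact twice. If $\Omega$ is a constant plus a sinusoid of amplitude at most $2$ in a variable $w$, then it is monotone on two arcs, and

$$
\int_0^{2\pi}\frac{|\partial_w\Omega|}{|\Omega|+\delta^3}\,dw\le C\ell.\tag{16}
$$

For three phonons, uniformly in $K$ and $E$,

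$$
\mathbb E\,\frac{\Pi_S+\delta}{|\Omega|+\delta^3}\le C\ell^2.\tag{17}
$$

To prove this, label the phonons so that $|\sin k_3|$ is largest and

$$d=\mathrm{dist}(k_1,\{\pm k_3\})\ge\mathrm{dist}(k_2,\{\pm k_3\}).$$

One of the two numbers $|\sin\frac12(k_3\pm k_1)|$ is at least $\frac12|\sin k_3|$, and both are at least $d/\pi$. Hence $|\cos k_1-\cos k_3|\ge c\,\Pi_S\,d$.

Also, $K$ lies within $2d$ of $3k_3$, $k_3$ or $-k_3$. So $k_2$ lies within $3d$ of the set $\mathcal K=\{k:3k=\pm K\text{ or }k=\pm K\}$, which has at most eight points. Thus

$$
\Pi_S\le C\,\frac{|\cos k_1-\cos k_3|}{\mathrm{dist}(k_2,\mathcal K)}.
$$

The numerator is $|\partial\Omega/\partial k_1|$ at fixed $k_2$. Apply Eq. (16), integrate over $\mathrm{dist}(k_2,\mathcal K)\ge\delta^3$, and sum over labellings. This gives $C\ell^2$. The omitted strips have measure $O(\delta^3)$ and contribute $O(1)$. Finally, the term $\delta$ in the numerator matters only where $\Pi_S\le\delta$. That set has measure $O(\delta^2)$ and also contributes $O(1)$. This proves Eq. (17).

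For two phonons write $k_{1,2}=K/2\pm w$. Then

$$\Omega_S=A\cos w,\qquad A=2\sin(K/2),\qquad \Pi_S\le|\Omega_S|+2|\sin w|.$$

Put $B=\max(|A|,|E|)$. Split the component into a near part $\mathcal N=\{\Pi_S\le4s\}$ and a far part $\mathcal F$, its complement. We claim that

$$
\mathbb E\,\frac{\mathbf 1_{\mathcal F}}{Y}\le\frac{C\ell}{B},\qquad 
\mathbb E\,\frac{\mathbf 1_{\mathcal N}}{Y^{1/2}}\le C\ell\sqrt{\frac sB},\qquad 
\mathbb E\,\frac1{\Pi^2}\le\frac Cs.\tag{18}
$$

The last bound follows from $\Pi\ge s+|\sin k_1|$. For the first two, note that $\Pi\le C$ on $\mathcal F$ and $\Pi\le5s$ on $\mathcal N$. If $|A|<|E|/2$, both then follow from $|\Omega|\ge B/2$. Otherwise $B\le2|A|$, and we argue as follows.

- On $\mathcal F$ we have $\Pi_S\le|\Omega|+\Pi_S/4+2|\sin w|$, so $\Pi\le C(|\Omega|+|\sin w|)$. Hence $|A|/Y\le C+C|\partial_w\Omega|/(|\Omega|+\delta^3)$, and Eq. (16) applies.
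- On $\mathcal N$ we use $\int(|\cos w-b|+\delta^3/2)^{-1/2}dw\le C\ell$, valid for every real $b$. For $|b|\le1$ this follows by factoring $\cos w-b$ into two sines and applying Cauchy–Schwarz. Larger $|b|$ only decreases the integral.

Write $\|g\|_a^2=\mathbb E\,Y^ag^2$. For $g\ge0$, Eq. (18) and Cauchy–Schwarz give

$$
\mathbb E\,\mathbf 1_{\mathcal F}\,g\le C\sqrt{\frac\ell B}\,\|g\|_1,\qquad
\mathbb E\,\mathbf 1_{\mathcal N}\,g\le C\min\Big\{\sqrt s\,\|g\|_0,\ \sqrt\ell\Big(\frac sB\Big)^{1/4}\|g\|_{1/2}\Big\}.\tag{19}
$$

We also have $\|g\|_{1/2}^2\le\|g\|_0\|g\|_1$.

*Interaction terms.* We will multiply Eq. (14) by $|U_n|/\Pi$. At fixed spectators, each term on the right then has the form

$$
I_{lm}=\mathbb E\Big[\frac{|\Omega_S|}{\Pi}\,g\Big]\;\mathbb E[h],\qquad g=|U_n|,\quad h=|U_{n-l-1+m}|.
$$

The first average involves $l+1$ phonons and the second involves $m$, with the same $E$ and $s$. We always have $I_{lm}\le\|g\|_0\|h\|_0$. With $D=\|g\|_0\|h\|_1+\|g\|_1\|h\|_0$, we now show that

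$$
I_{lm}\le C\ell\,D\qquad(l+m=3),\tag{20}
$$

$$
I_{lm}\le C\ell^{1/2}\big[\rho^{-1/2}D+(D\|g\|_0\|h\|_0)^{1/2}\big]\qquad(l+m=2).\tag{21}
$$

For $(l,m)=(2,1)$, we have $\Omega_S^2/(\Pi^2Y)\le\Pi_S/(|\Omega|+\delta^3)$. Cauchy–Schwarz and Eq. (17) give $I_{21}\le C\ell\|g\|_1\|h\|_0$.

For $(0,3)$, the prefactor is $\theta/(\theta+s)$ with $\theta=|\sin K|$. Let primes refer to the three new phonons. Then $\theta\le\Pi_S'$, so

$$\frac{\theta^2}{(\theta+s)^2\,Y'}\le\frac{2\Pi_S'}{|\Omega'|+\delta^3}.$$

Equation (17) gives $I_{03}\le C\ell\|g\|_0\|h\|_1$.

For $(1,2)$, use $|\Omega_S|/\Pi\le Y+|E|/\Pi$. The term $Y$ contributes at most $C\|g\|_1\|h\|_0$. For the other term apply Eqs. (18) and (19), noting that $B\ge|E|$ for both pairs. There are three cases.

- If the pair of $h$ is far, the contribution is at most $C|E|s^{-1/2}\|g\|_0\,(\ell/|E|)^{1/2}\|h\|_1$.
- If the pair of $h$ is near and that of $g$ is far, it is at most $C(|E|/s)(\ell/|E|)^{1/2}\|g\|_1\,s^{1/2}\|h\|_0$.
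- If both are near, it is at most $C(|E|/s)\,\ell\,(s/|E|)^{1/2}\|g\|_{1/2}\|h\|_{1/2}$.

Since $|E|\le s$, each is at most $C\ell D$. This proves Eq. (20).

For $(1,1)$ and $(0,2)$ there is only one pair. The prefactor $|\Omega_S|/\Pi$ is at most $\min(1,B/s)$, where $B$ belongs to that pair; for $(0,2)$ this uses $|\sin K|\le|A|$. By Eq. (19),

$$\min(1,B/s)\,\mathbb Eg\le C\ell^{1/2}\big(\rho^{-1/2}\|g\|_1+\|g\|_{1/2}\big),$$

and the same holds with $h$ in place of $g$. This proves Eq. (21).

*Closing the hierarchy.* The next step is a smoothing estimate in the spirit of Kato [17]. For $u\ne0$ put

$$
y_n=\frac{\mathbb E\,Y|U_n|^2}{(n!)^4\|u\|^2},
$$

where the average is now over all of $\Gamma_n$. By Eq. (13), $y_n\le C$ for all $n$.

Multiply Eq. (14) by $|U_n|/\Pi$ and integrate over $\{\Omega\ne0\}$, where $J_n$ vanishes. Use Eqs. (20) and (21) for the leading terms of Eq. (15), and the trivial bound for the rest. Then apply Hölder's inequality in the spectators. Since $m<\deg V$, the combinatorial factors obey

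$$\sum_l l!\binom n{l+1}\big((n-l-1+m)!\big)^2\le Cn^C(n!)^2.$$

For even $V$ we obtain, with a fixed exponent $N_0$,

$$
y_n\le Cn^{N_0}\Big[\delta^2+\frac\lambda\rho+T^2+T\ell\max_{|n'-n|\le2}y_{n'}^{1/2}\Big].
$$

Define $y=\sup_nn^{-2N_0}y_n$, which is finite. Dividing by $n^{2N_0}$ gives

$$y\le C\big[\delta^2+\lambda/\rho+T^2+T\ell\,y^{1/2}\big].$$

No truncation of the hierarchy is needed. Taking $\delta=T$ yields

$$
y\le C\,(T^2\ell^2+\lambda/\rho)\qquad(V\text{ even}).\tag{22}
$$

For general $V$, take $\lambda=0$ and $\rho=\delta=T^{1/3}$. The same argument gives

$$y\le C\big[\delta^2+T+(T\ell)^{1/2}\big(\delta^{-1/2}y^{1/2}+y^{1/4}\big)\big],$$

and Young's inequality yields

$$
y\le C\,T^{2/3}\ell\qquad(Lu=0).\tag{23}
$$

*The FPU-$\beta$ lattice and other even potentials.* Fix $\lambda>0$, and put

$$\mu=\max(\lambda,T^2\ell^2),\qquad k_*=\lambda/\mu\le1,\qquad \rho=\max(k_*,T).$$

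Then Eq. (22) gives $y\le C\mu$.

Consider Eq. (14) for $n=2$ at the points $(k,-k)$ with $k_*/2\le k\le k_*$. There $\Omega=0$, so the terms with $|S|=2$ vanish. The remaining terms carry the factor $|\sin k|\le k_*$. Their coefficients are $O(T^2)$, except for $\gamma_{03}=O(T)$.

In that term the three new phonons satisfy $\Pi_S\ge\sin k\ge ck_*$. Hence $s\le C(\Pi_S+\delta)$, and Eq. (17) gives

$$
\mathbb E\big[|U_4|\,\big|\,k\big]\le C\ell\,\mathbb E\big[Y|U_4|^2\,\big|\,k\big]^{1/2}.
$$

Take the $L^2$ norm of Eq. (14) over this interval of $k$. Since $|J_2|\ge c$ there,

$$
c\lambda\sqrt{k_*}\le C\big[\lambda+k_*(T\ell\,y^{1/2}+T^2)\big]\|u\|\le C\lambda\|u\|.
$$

Therefore $\kappa(T,\lambda)=\|u\|^2/\lambda\ge ck_*/\lambda=c/\mu$, which proves Eq. (3).

Together with Eq. (8), this shows that $\kappa(T,\lambda)$ is of order $1/\lambda$ whenever $\lambda\ge T^2\ell^2$. Transport thus remains ballistic far beyond the time $1/T$. Suppose also that a product law $\kappa(T,1/t)\le Ct^\nu T^{-\gamma}$ holds for small $T$ and $t\ge T^{-2}$. Setting $t=T^{-2}$ in Eq. (3) forces

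$$
\gamma\ge2(1-\nu).
$$

With the usual identification $N\sim c_st$, this excludes the law $N^\nu/T$ for both size exponents considered in Ref. [2], namely $1/3$ and $2/5$. The kinetic prediction $\gamma=6/5$, $\nu=2/5$ attains equality.

*Asymmetric potentials.* By Eq. (9), it remains to bound $\sigma$, the distance from $PF$ to the span of $r$ and $e$.

In Eq. (7) take $d(0)=1$, $d(y)=-1/R$ for $1\le y\le R$, and $d=0$ elsewhere. Since $\sum d=0$, this comes from a finitely supported $f$. The terms with $y\ne0$ have total norm $O(R^{-1/2})$. Letting $R\to\infty$ gives the virial theorem $P(\hat rF-p^2)=0$, and hence

$$P\big(V+\tfrac12\hat rF\big)=e.$$

Expanding in $T$ and using $\langle r\rangle=O(T^{1/2})$, we find in $\mathcal H$

$$
F-v_3T^{1/2}\big(V+\tfrac12\hat rF\big)=\mathrm{const}\cdot r+T\big(v_4-\tfrac56v_3^2\big)\,{:}r^3{:}+O(T^{3/2}).
$$

Thus $\sigma\le CT\|P\,{:}r^3{:}\|+CT^{3/2}$.

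For any conserved $u$, apply Eq. (17) with no spectators, and then Eq. (23):

$$
|(u,{:}r^3{:})|\le C\,\mathbb E|U_3|\le C\ell\,y^{1/2}\|u\|\le CT^{1/3}\ell^{3/2}\|u\|.
$$

It follows that $\sigma\le CT^{4/3}\ell^{3/2}$. Since $c_s^2\ge1/\mathrm{Var}(r)\ge1/2$ for small $T$, Eq. (9) proves Eq. (4).

## IV. Conclusions

For symmetric lattices, the effective phonon formula is a lower bound on the Green–Kubo conductivity at every temperature. For the FPU-$\beta$ and $H_n$ lattices it gives the exact order when the integral is cut off at the time $1/(\varepsilon c_s)$.

At low temperature and longer times it underestimates the conductivity by a power of $T$. For the FPU-$\beta$ lattice we obtain the kinetic exponent $2$, uniformly in the cutoff. Up to logarithms, no larger uniform exponent is possible for all cutoff times beyond $T^{-2}$, by Eq. (8). For asymmetric lattices we obtain the exponent $4/3$, whatever conserved quantities they may have. Any finite infinite-time conductivity of such a lattice must therefore grow at least this fast.

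Our infinite-time results are lower bounds. We have not proved the expected divergence $\kappa(T)=\infty$, and the results concern the equilibrium formula (1) rather than finite chains between heat baths. Equation (9) shows what would suffice for divergence: the conserved part $\sigma$ of the stress, shown here to be small, would have to vanish exactly.
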